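\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S^2}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\title[Transversely Isotropic Travel Time Tomography]{A Short Proof of One-Parameter Recovery in Travel Time Tomography for Transversely Isotropic Media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zou's theorem that travel times near a strictly convex boundary point determine any one parameter of a transversely isotropic medium when the others are known. We linearize the problem and bound the localized normal operator from below by a sum of squares. No parametrix or special calculus is needed, and the axis of isotropy is arbitrary.
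\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the determination of a transversely isotropic elastic medium from the travel times of its waves. Uhlmann and Vasy \cite{UV} inverted the geodesic X-ray transform near a convex boundary point by introducing an artificial boundary and working in the scattering calculus. Their method was carried over to boundary rigidity in \cite{SUV}, and to transversely isotropic media by de Hoop, Uhlmann and Vasy \cite{HUV}, who found that for two of the parameters the resulting operators are not elliptic. Zou treated these operators first without an artificial boundary \cite{ZouGlobal}, and then with one \cite{Zou}, by blowing up phase space twice and building a calculus that contains their parametrices. Our aim is to prove the recovery theorems of \cite{Zou} using only the ordinary symbol classes.

We work in the setting of \cite{HUV,Zou}. Elastic waves travel along the Hamilton flows of the eigenvalues of the Christoffel matrix $\Gamma(z,\xi)$, which is symmetric, quadratic in $\xi$, and positive definite for $\xi\ne0$. A transversely isotropic medium in a smooth domain $\Omega\subset\R^3$ is described by an axis, spanned locally by a unit covector field $\theta$, and five parameters $a_{11},a_{33},a_{55},a_{66},E^2$, all smooth on $\overline\Omega$. The last parameter may have either sign. For a vector or covector $\xi$, let $\xi_3$ be its component along the axis and $\xi'$ its orthogonal part. The eigenvalues are $G_{qSH}$, $G_+/2$ (the $qP$ wave) and $G_-/2$ (the $qSV$ wave), where
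\begin{gather*}
G_{qSH}=a_{66}|\xi'|^2+a_{55}\xi_3^2,\qquad
G_\pm=(a_{11}+a_{55})|\xi'|^2+(a_{33}+a_{55})\xi_3^2\pm R,\\
R=\big(P^2-4E^2|\xi'|^2\xi_3^2\big)^{1/2},\qquad
P=(a_{11}-a_{55})|\xi'|^2+(a_{33}-a_{55})\xi_3^2.
\end{gather*}
The standing assumptions are that $\max\{a_{55},a_{66}\}<\min\{a_{11},a_{33}\}$, as in \cite{HUV}, and that $R>0$ for $\xi\ne0$, so that $G_\pm$ are smooth there.

A \emph{ray} of one of these functions $G$ is the projection $\gamma$ of a Hamilton trajectory of $G/2$ with $\xi\neq0$. It has \emph{unit speed} if $G=1$ along the trajectory. A function $\varphi$ is \emph{strictly convex} at a point if there $(\varphi\circ\gamma)'=0$ implies $(\varphi\circ\gamma)''>0$. We assume that $\partial\Omega$ is strictly convex for the media considered, meaning that $-\rho$ is, where $\rho$ is a boundary defining function positive in $\Omega$. We also assume that two boundary points are joined by exactly one unit speed ray in $\overline\Omega$, the trivial one if they coincide. Its duration is their \emph{travel time}. The first theorem needs this only for nearby points.

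\begin{theorem}[Local recovery of one parameter]\label{local}
Let $p\in\partial\Omega$, and consider two media which share the axis and four of the five parameters. If their travel times agree for all pairs of boundary points near $p$, then the fifth parameter also agrees in a neighborhood of $p$ in $\overline\Omega$.
\end{theorem}

\begin{definition}
A \emph{convex foliation} of a bounded domain $\Omega$ is a continuous function $\rho:\overline\Omega\to[0,T]$ such that $\rho^{-1}(0)=\partial\Omega$, the set $\rho^{-1}(T)$ has measure zero, and $-\rho$ is smooth and strictly convex on $\{\rho<T\}$.
\end{definition}

\begin{theorem}[Global recovery of one parameter]\label{global}
Consider two media which share the axis and four of the five parameters, and suppose that $\Omega$ has a convex foliation for one of them. If their travel times agree for all pairs of boundary points, then the media coincide.
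\end{theorem}

These are Theorems 1.1 and 1.2 of \cite{Zou}. The argument there takes $\ker\theta$ to be integrable and transversal to the boundary, and requires a subprincipal symbol to be nonzero \cite[Theorem 6.1]{Zou}. We need none of these conditions.

The proof rests on two observations. Let $f$ be the difference of the unknown parameters. Equality of travel times makes a scalar weighted X-ray transform of $f$ quadratically small in $f$. The first observation is that this quadratic error can be absorbed by a Carleman estimate with weight $e^{x/h}$, even one that loses derivatives and powers of $h$, because $f$ is flat at the edge of its support. This removes the matrix system produced by pseudolinearization, as well as the artificial boundary.

The second is that such an estimate requires only a lower bound for the real part of the normal operator. We show that the real part of its symbol is $c\langle\zeta\rangle^{-3}$ plus squares. The imaginary subprincipal symbol, whose degeneration leads to the calculus of \cite{Zou}, then plays no role.

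Several ingredients come from earlier work. The nearly tangent rays, the exponential conjugation and the Gaussian are from \cite{UV}, and the linear weight with its scaling is from Vasy \cite{Vasy}. The positivity of the third term of the symbol at the characteristic set was found in \cite[\S5.3]{Zou}, in the geometry considered there. Our lower bound is an elementary case of the principle of Fefferman and Phong \cite{FP}, whose theorem we do not use. Linearization followed by interpolation is a known method for full data \cite{Eskin,SU}; the difficulty of using it for partial data is noted in \cite{SUV}.

In Section \ref{geo} we compute the weight of the transform and choose the function $x$. Section \ref{symb} contains the sum of squares argument, and Section \ref{ops} deduces the Carleman estimate. The theorems are proved in Section \ref{recovery}.

\section{Geometry of the problem}\label{geo}

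\subsection{The rays and the weight}
Let $G=G_{qSH}$ if the unknown parameter is $a_{55}$ or $a_{66}$, and $G=G_+$ otherwise. Only this wave will be used. A tilde refers to the second medium. We extend the axis and the parameters smoothly across $\partial\Omega$ near $p$.

The Hessian of $G$ in $\xi$ is positive definite. This is clear for $G_{qSH}$. The function $G_+/2$ is the largest eigenvalue of $\Gamma$, so at each $\xi\ne0$ it is touched from below by a positive definite quadratic form $\xi\mapsto\Gamma(z,\xi)e\cdot e$. Hence we may use the velocity $v=\frac12\partial_\xi G$ in place of $\xi$, and the rays are the geodesics of the Finsler norm $L$ given by
\begin{equation}\label{legendre}
L(z,v)^2=\max_\xi\,\big(2\xi\cdot v-G(z,\xi)\big).
\end{equation}

We use the standard local theory of such norms \cite{BCS}. Nearby points are joined by a unique short geodesic, and it minimizes length. Their distance $d$ is smooth off the diagonal, and its differential in the first point is minus the initial unit covector. By strict convexity, the short geodesic between distinct boundary points runs through $\Omega$ and is transversal to $\partial\Omega$ at its ends. We call it a \emph{chord}. Thus the travel time between nearby boundary points is $d$.

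\begin{lemma}\label{weight}
We have $\tilde G=G+fw$, where $f$ is the difference of the two parameters, up to sign, and $w$ is homogeneous of degree two. As a function of $(z,v)$, the weight $w$ is one of
\[
b\,|v'|^2,\qquad b\,v_3^2,\qquad b\,v_3^2|v'|^2,
\]
with $b$ smooth and positive for $v\ne0$.
\end{lemma}

\begin{proof}
For $a_{66}$ and $a_{55}$ take $w=|\xi'|^2$ and $w=\xi_3^2$. For $a_{11}$, $a_{33}$ and $E^2$, the identity $\tilde R-R=(\tilde R^2-R^2)/(\tilde R+R)$ gives the weights
\[
\Big(1+\frac{P+\tilde P}{R+\tilde R}\Big)|\xi'|^2,\qquad
\Big(1+\frac{P+\tilde P}{R+\tilde R}\Big)\xi_3^2,\qquad
\frac{4}{R+\tilde R}\,\xi_3^2|\xi'|^2.
\]
Since $G$ is a smooth function of $|\xi'|^2$ and $\xi_3^2$, we have $v'=b_1\xi'$ and $v_3=b_2\xi_3$ with $b_1,b_2$ smooth. Convexity gives $(v(\xi)-v(\xi^*))\cdot(\xi-\xi^*)\ge c|\xi-\xi^*|^2$. Taking $\xi^*=\pm(-\xi',\xi_3)$ shows that $b_1,b_2\ge c$.
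\end{proof}

\subsection{Touching the support}

\begin{definition}
A smooth function $\varphi$ is \emph{adapted} at $q$ if it is strictly convex at $q$ and there are coordinates $(x,y)\in\R\times\R^2$ centered at $q$, with $x=\varphi$, in which one of the following holds:
\begin{itemize}
\item $\theta\wedge dx\neq0$ at $q$;
\item $\theta$ is a multiple of $dx+\mu\cdot dy$ near $q$, with $\mu=O(|x|+|y|^2)$.
\end{itemize}
\end{definition}

If the axis is not normal to $\partial\Omega$ at $p$, as in \cite{Zou}, one can take $q=p$ in the next lemma, and omit the last two paragraphs of its proof and Case II of Section \ref{ops}.

\begin{lemma}\label{touch}
Let $F\subset\overline\Omega$ be closed, let $p\in F\cap\partial\Omega$, and let $V\subset\R^3$ be a neighborhood of $p$. There are $q\in F\cap V$ and $\varphi$ adapted at $q$ such that:
\begin{enumerate}
\item[(a)] $\varphi<0$ on $F\setminus\{q\}$ near $q$;
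\item[(b)] every ray tangent to $\{\varphi=0\}$ at $q$ has a segment in $V$ through $q$ which has both ends outside $\overline\Omega$ and meets $F$ only once.
\end{enumerate}
\end{lemma}

\begin{proof}
Take coordinates $(\rho,y)$ centered at $p$ and put $x=-\rho-c|y|^2$. For small $c>0$, the function $x$ is strictly convex on a closed ball $V_0\subset V$ about $p$. So is $x_\eta=x+\eta\cdot y$ for all small $\eta\in\R^2$. Let
\[
H(\eta)=\max_{F\cap V_0}x_\eta\ge0.
\]
Since $x\le-c|y|^2$ on $F\cap V_0$, every maximizer $q$ satisfies
\begin{equation}\label{maxsize}
y(q)=O(|\eta|),\qquad x(q)=O(|\eta|^2).
\end{equation}
The unit speed rays tangent to $\partial\Omega$ at $p$ have segments of a fixed length inside $V_0$, with both ends outside $\overline\Omega$. For small $\eta$ the same holds for rays tangent at $q$ to the level set of $x_\eta$. Along these, $x_\eta$ has a strict global minimum at $q$, because all its critical points are strict local minima. Thus (b) holds whenever $d\varphi(q)=dx_\eta$.

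If $\theta\wedge dx_\eta\ne0$ at a maximizer $q$ for some small $\eta$, possibly $\eta=0$, take $\varphi=x_\eta-H(\eta)-|y-y(q)|^4$.

Otherwise $\theta$ is a multiple of $dx+\mu\cdot dy$ near $p$, with $\mu(p)=0$, and $\mu(q)=\eta$ at every maximizer. Let $B=\partial_y\mu(p)$. By \eqref{maxsize}, $\eta=By(q)+O(|\eta|^2)$, so $B$ is onto and hence invertible. The map $(x,y)\mapsto(x+\mu\cdot y,\mu)$ is therefore a local diffeomorphism, and it sends $q$ to $(H(\eta),\eta)$. So the maximizer $q_\eta$ is unique, and is a smooth function of $(H(\eta),\eta)$. Now $H$ is continuous, and
\[
(\eta_1-\eta)\cdot y(q_\eta)\le H(\eta_1)-H(\eta)\le(\eta_1-\eta)\cdot y(q_{\eta_1}).
\]
Hence $\nabla H(\eta)=y(q_\eta)$, and by induction $H$ is smooth. Its Hessian at the minimum point $0$ is $B^{-1}$, so $B$ is symmetric and positive definite.

Take $q=p$ and
\[
\varphi=x+By\cdot y-H(By)-|y|^4=x+\tfrac12By\cdot y+O(|y|^3).
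\]
This function is strictly convex at $p$. By the definition of $H$ it is at most $-|y|^4$ on $F$, and it equals $x$ when $y=0$, which gives (a). Finally $dx+\mu\cdot dy=d\varphi+\mu_1\cdot dy$, where $\mu_1=\mu-By+O(|y|^2)=O(|\varphi|+|y|^2)$.
\end{proof}

\section{Symbols and their quantization}\label{symb}

Let $S^m$ be the class of symbols on $\R^3\times\R^3$ with $|\partial_z^\alpha\partial_\zeta^\beta a|\le C_{\alpha\beta}\langle\zeta\rangle^{m-|\beta|}$, and let $\Op(a)=a(z,\delta D)$. We need three standard facts \cite[\S9.3]{Zworski}, \cite[\S E.1]{DZ}. For $a\in S^m$ and $b\in S^{m'}$,
\begin{equation}\label{calculus}
\begin{aligned}
\Op(a)\Op(b)&\in\Op(ab-i\delta\,\partial_\zeta a\cdot\partial_zb)+\delta^2\Op(S^{m+m'-2}),\\
\Op(a)^*&\in\Op(\bar a-i\delta\,\partial_\zeta\cdot\partial_z\bar a)+\delta^2\Op(S^{m-2}),\\
|\langle\Op(a)g,g\rangle|&\le C\|\langle\delta D\rangle^{m/2}g\|_{L^2}^2,
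\end{aligned}
\end{equation}
uniformly for $0<\delta\le1$ and for $a,b$ in bounded sets.

Let $\cC\subset\R^2\setminus0$ be a smooth closed curve which crosses each half-line from the origin once, transversally. Give the cylinder $Z=\R\times\cC$ the measure $dv=d\lambda\,d\omega$, where $v=(\lambda,\omega)$ and $d\omega$ is arc length. An \emph{amplitude} is a real Schwartz function $A$ on $Z\times\R$ such that $A(v,0)=|W(v)|^2$ for some real vector-valued Schwartz function $W$. A family of amplitudes is \emph{smooth} if both $A$ and $W$ depend smoothly on the parameter in the Schwartz topology. The \emph{symbol} of $A$ is
\[
a(\zeta)=\int_Z\int_\R e^{itv\cdot\zeta}A(v,t)\,dt\,dv.
\]
The expansion in the next lemma is familiar in integral geometry; compare \cite{FSU}.

\begin{lemma}\label{expansion}
We have $a\in S^{-1}$ and $\im a\in S^{-2}$. For large $\zeta$, $\re a=a_{-1}+a_{-3}$ modulo $S^{-5}$, with $a_{-j}$ homogeneous of degree $-j$. Moreover
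\begin{equation}\label{squares}
a_{-1}=\int_0^{2\pi}|q_\tau|^2\,d\tau,
\end{equation}
where $q_\tau(\zeta)$ is a real vector, smooth in $\tau$ and $\zeta\neq0$, and homogeneous of degree $-1/2$. In a smooth family of amplitudes, all these terms and remainders vary smoothly.
\end{lemma}

\begin{proof}
Substitute $\nu=v/|v|$ and $t'=t|v|$, so that $dt\,dv=J(\nu)\,dt'\,d\nu$. The derivatives in $\nu$ of $v$, $|v|^{-1}$ and $J^{1/2}$ grow at most polynomially in $\lambda$. Hence $A^\sharp=JA$ and $W^\sharp=J^{1/2}W$ extend by zero over the two poles, to a Schwartz function on $\Sph\times\R$ and a smooth function on $\Sph$. Put $\hat A(\nu,s)=\int e^{it's}A^\sharp(\nu,t')\,dt'$. For $r>0$ and $e\in\Sph$,
\[
a(re)=\int_{\Sph}\hat A(\nu,r\,e\cdot\nu)\,d\nu.
\]
Let $\chi\in C_c^\infty((-1,1))$ equal $1$ near $0$. Inserting $\chi(e\cdot\nu)$ makes an error which decreases rapidly in $r$ with all derivatives. The integral then becomes
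\[
\frac1r\int_\R B(e,s/r,s)\,ds,\qquad
B(e,k,s)=\chi(k)\int_{\Sph\cap e^\perp}\hat A\big(ke+\sqrt{1-k^2}\,\nu,s\big)\,d\nu.
\]
Taylor's formula in $k$ expands this in powers $r^{-1-j}$, with remainder bounds that persist under $r\partial_r$ and derivatives in $e$. Since $\int s^j\hat A(\nu,s)\,ds=2\pi i^j\partial_{t'}^jA^\sharp(\nu,0)$, the coefficients are alternately real and imaginary, and
\begin{equation}\label{principal}
a_{-1}(re)=\frac{2\pi}{r}\int_{\Sph\cap e^\perp}|W^\sharp(\nu)|^2\,d\nu.
\end{equation}

Choose a smooth partition $\chi_1^2+\chi_2^2=1$ of $\Sph$ such that, for $e$ near $\supp\chi_l$, the circle $\Sph\cap e^\perp$ has an arc length parametrization $\nu_l(e,\tau)$ smooth in $e$. Then \eqref{squares} holds with $q_\tau=(2\pi/r)^{1/2}\big(\chi_l(e)W^\sharp(\nu_l(e,\tau))\big)_{l=1,2}$. Every construction was continuous and linear in $A$ or $W$, which gives the last assertion.
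\end{proof}

The following condition takes the place of ellipticity:
\begin{equation}\label{P}\tag{P}
\re a>0\ \text{ on }\R^3,\qquad \liminf_{r\to\infty}r^3\re a(re)>0\ \text{ for each }e\in\Sph.
\end{equation}

\begin{prop}\label{garding}
Let $A_\kappa$ be a smooth family of amplitudes, defined for $\kappa$ near a compact subset $K_0$ of a Euclidean space. Suppose that the symbols satisfy \eqref{P} on $K_0$. Then there are $c>0$ and a compact neighborhood $K$ of $K_0$ such that:
\begin{enumerate}
\item[(a)] \eqref{P} holds on $K$;
\item[(b)] for any family of smooth maps $\kappa:\R^3\to K$ whose derivatives of each order are uniformly bounded, and all sufficiently small $\delta>0$, the operators
\[
Ng(z)=\int_Z\int_\R A_{\kappa(z)}(v,t)\,g(z+\delta tv)\,dt\,dv
\]
satisfy $\re\langle Ng,g\rangle\ge c\|\langle\delta D\rangle^{-3/2}g\|_{L^2}^2$ for $g\in C_c^\infty(\R^3)$.
\end{enumerate}
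\end{prop}

\begin{proof}
On $K_0\times\Sph$ we have $a_{-1}\ge0$, and \eqref{P} says that $a_{-3}>0$ where $a_{-1}=0$. By compactness, $\Lambda^2a_{-1}+a_{-3}\ge c_0>0$ there for all large $\Lambda$. Choose a smooth $\phi(\zeta)$ which vanishes for $|\zeta|\le\Lambda$ and satisfies $0\le\phi\le1-\Lambda^2|\zeta|^{-2}$ elsewhere, with equality on the right for $|\zeta|\ge2\Lambda$. Then
\[
a_0=\re a-\phi^2a_{-1}
\]
is a smooth family in $S^{-3}$. For $\kappa\in K_0$ it equals $\re a>0$ when $|\zeta|\le\Lambda$. For $r\ge\Lambda$,
\[
r^3a_0(re)\ge\Lambda^2a_{-1}(e)+a_{-3}(e)-C\Lambda^{-2}\ge c_0/2
\]
once $\Lambda$ is large. Thus $a_0\ge3c\langle\zeta\rangle^{-3}$ for some $c>0$ and all $\kappa$ in a compact neighborhood $K$ of $K_0$. This proves (a). It also gives
\begin{equation}\label{sos}
\re a=2c\langle\zeta\rangle^{-3}+q^2+\int_0^{2\pi}|\phi q_\tau|^2\,d\tau,\qquad
q=\big(a_0-2c\langle\zeta\rangle^{-3}\big)^{1/2}\in S^{-3/2}.
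\end{equation}

Now substitute $\kappa=\kappa(z)$. All symbols stay in bounded sets, and $N=\Op(a)$. Write $\mathcal E=\|\langle\delta D\rangle^{-3/2}g\|_{L^2}^2$. If $b\in S^{-2}$ is real, then $\Op(b)^*-\Op(b)\in\delta\Op(S^{-3})$ by \eqref{calculus}, so
\begin{equation}\label{imag}
\re\langle\Op(ib)g,g\rangle=O(\delta)\mathcal E.
\end{equation}
If $k\in S^{-1/2}$ is real, then \eqref{calculus} gives $\Op(k)^*\Op(k)\in\Op(k^2+i\delta b)+\delta^2\Op(S^{-3})$ with $b\in S^{-2}$ real. Hence $\re\langle\Op(k^2)g,g\rangle\ge-C\delta\mathcal E$. Apply this to each square in \eqref{sos}, and apply \eqref{imag} to $b=\im a$. We get $\re\langle Ng,g\rangle\ge(2c-C\delta)\mathcal E$.
\end{proof}

\section{Positivity of the operators from the inverse problem}\label{ops}

\subsection{The localized operators}
Let $x$ be adapted at the origin, with coordinates $z=(x,y)$ as in the definition. Write velocities as $v=(\lambda,\omega)$ in these coordinates, and let $\gamma=\gamma_{z,v}$ be the ray with $\gamma(0)=z$ and $\dot\gamma(0)=v$. For $z=0$ and $\lambda=0$, the number $(x\circ\gamma)''(0)$ is positive and homogeneous of degree two in $\omega$. Let $\cC$ be the curve on which it equals $1$, and let $Z=\R\times\cC$.

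Fix a small $s_0>0$. For $v\in Z$ and $|z|,|\lambda|,|s|\le s_0$ we have $|\gamma(s)-z|\ge c|s|$ and
\begin{equation}\label{Phi}
\Phi:=\lambda^2+x(\gamma(s))-x\ \ge\ \lambda^2+\lambda s+s^2/3\ \ge\ c(\lambda^2+s^2).
\end{equation}
Define
\[
Iu(z,v)=\int_{-s_0}^{s_0}u(\gamma)\,w(\gamma,\dot\gamma)\,ds.
\]
This section proves the following Carleman estimate.

\begin{theorem}\label{carleman}
There is a cube $Q=(-\delta,\delta)^3$ such that, for all small $h>0$ and all $u\in C_c^\infty(Q)$,
\[
\|e^{x/h}u\|_{H^{-3/2}}^2\le Ch^{-3}\,\|e^{x/h}u\|_{L^\infty}
\sup_{\substack{z\in\supp u\\ v\in Z,\ |\lambda|\le s_0}}e^{(x-\lambda^2)/h}|Iu(z,v)|.
\]
\end{theorem}

Put $\epsilon=h^{1/2}$. We distinguish two cases.

\smallskip
\emph{Case I: $w=b|v'|^2$, or $\theta\wedge dx\ne0$ at the origin.} The linear factors $v'$ or $v_3$ that occur in $w$ do not vanish identically on the plane $\{z=0,\lambda=0\}$. Their zeros on $\cC$ are therefore simple, and they have none in common. So near each $\omega_0\in\cC$,
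\begin{equation}\label{simple}
w_0(\omega):=w(0,(0,\omega))\ge c|\omega-\omega_0|^2.
\end{equation}
In this case we set $n=\psi=1$.

\smallskip
\emph{Case II: otherwise.} Now $v_3=0$ and $v'\ne0$ at the nonzero points of that plane. For $s_0$ small we therefore have, along our rays,
\[
w=b\sigma^2,\qquad \sigma=\dot x+\mu\cdot\dot y,\qquad \mu=O(|x|+|y|^2),
\]
with a new $b>0$. We set
\[
n=(\epsilon^2+|\mu(z)|^2)^{1/2},\qquad \vartheta=(\vartheta_x,\vartheta_y)=(\epsilon,\mu(z))/n\in\Sph,
\]
and let $\psi=\psi(\vartheta_x)$ be a real smooth cutoff, chosen in Lemma \ref{model}.

\smallskip
Let $\chi\in C_c^\infty((-s_0,s_0))$ be real and equal to $1$ near $0$. In both cases define
\begin{equation}\label{N}
Ng(z)=\epsilon^{-2}\int_Z\int_\R\chi(\lambda)^2\chi(s)\,e^{-\Phi/h}
\Big(\psi^2+\frac{w(z,v)}{n^2}\Big)\frac{w(\gamma,\dot\gamma)}{n^2}\,g(\gamma)\,ds\,dv.
\end{equation}
For small $\delta$ we have $\chi(s)=1$ whenever $z,\gamma(s)\in Q$ and $|s|\le s_0$. Also $n\ge\epsilon$. So for $g=e^{x/h}u$ and $z\in Q$,
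\[
|Ng(z)|\le Ch^{-3}\sup_{v\in Z,\ |\lambda|\le s_0}e^{(x-\lambda^2)/h}|Iu(z,v)|.
\]
Theorem \ref{carleman} will thus follow from
\begin{equation}\label{goal}
\re\langle Ng,g\rangle\ge c\|g\|_{H^{-3/2}}^2,\qquad g\in C_c^\infty(Q).
\end{equation}

\subsection{The amplitude}
We straighten the rays as in \cite[\S4]{FSU}. The quotient $(\gamma(s)-z)/s$ is smooth and equals $v$ at $s=0$. Projecting it radially to $Z$, we can write
\[
\gamma(s)=z+\bar t\,\bar v,\qquad \bar v=(\bar\lambda,\bar\omega)\in Z.
\]
The map $(v,s)\mapsto(\bar v,\bar t)$ fixes $\{s=0\}$ and has Jacobian $1$ there. For $s_0$ small it is a diffeomorphism on our domain, smooth in $z$. At $z=0$, the definition of $\cC$ gives
\begin{equation}\label{taylor}
\bar t=s,\qquad\bar\lambda=\lambda+s/2,\qquad \dot x(s)=\lambda+s\qquad\text{modulo }O(\lambda^2+s^2).
\end{equation}
Put $\bar\lambda=\epsilon\hat\lambda$, $\bar t=\epsilon\hat t$ and $\hat v=(\hat\lambda,\bar\omega)$. Then \eqref{N} becomes
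\begin{equation}\label{N2}
Ng(z)=\int_Z\int_\R A(\hat v,\hat t)\,g(x+\epsilon^2\hat t\hat\lambda,\ y+\epsilon\hat t\bar\omega)\,d\hat t\,d\hat v.
\end{equation}

We claim that $A=A_\kappa$ is a smooth family of amplitudes near $z=0$, $\epsilon=0$, with parameter $\kappa=(z,\epsilon,\vartheta)\in\R^7$. In Case I it does not depend on $\vartheta$.

Suppose that a smooth function vanishes to order $j$ on $\{\bar\lambda=\bar t=0\}$. By Taylor's formula, its quotient by $\epsilon^j$ is smooth across $\epsilon=0$ in the new variables, and all its derivatives are polynomially bounded in $(\hat\lambda,\hat t)$ on the support of the cutoffs. With $j=2$ this applies to $\Phi/h$, which is at least $c(\hat\lambda^2+\hat t^2)$ by \eqref{Phi}. In Case II, let $\sigma_-$ and $\sigma_+$ be the values of $\sigma$ at times $0$ and $s$. We write
\begin{equation}\label{sigma}
\frac{\sigma_\pm}{n}=\vartheta_y\cdot\bar\omega+\vartheta_x\,\frac{\sigma_\pm-\mu(z)\cdot\bar\omega}{\epsilon},
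\end{equation}
regard $\vartheta$ on the right as an independent parameter, and use $j=1$. For the remaining factors use $j=0$. So $A_\kappa$ is a smooth family of Schwartz functions. At $\hat t=0$ it equals
\[
\chi(\epsilon\hat\lambda)^2e^{-\hat\lambda^2}\big(\psi^2w/n^2+(w/n^2)^2\big).
\]
Here $w/n^2$ is a sum of squares of smooth families, by Lemma \ref{weight} or \eqref{sigma}. This proves the claim.

Let $K_0=\{z=0,\ \epsilon=0,\ \vartheta\in\Sph\}$ and $r_\pm=\hat\lambda\pm\hat t/2$. By \eqref{taylor}, on $K_0$ we have $\lambda/\epsilon=r_-$ and $\Phi/h=r_-^2+\hat t\hat\lambda=(r_-^2+r_+^2)/2$. In Case II, $\mu(\gamma(s))=O(\lambda^2+s^2)$ when $z=0$, so the last quotient in \eqref{sigma} equals $r_\pm$ on $K_0$. Writing $\omega$ for $\bar\omega$, we find that on $K_0$
\begin{equation}\label{A0}
A=e^{-(r_-^2+r_+^2)/2}\big(\psi^2+w_\vartheta(r_-,\omega)\big)\,w_\vartheta(r_+,\omega),
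\end{equation}
where, with $b_0(\omega)=b(0,(0,\omega))$,
\[
w_\vartheta(r,\omega)=\begin{cases}w_0(\omega)&\text{in Case I},\\ b_0(\omega)(\vartheta_xr+\vartheta_y\cdot\omega)^2&\text{in Case II}.\end{cases}
\]

\subsection{Symbol computation}

\begin{lemma}\label{model}
The symbol of \eqref{A0} satisfies \eqref{P} for all $\vartheta\in\Sph$, provided that in Case II the cutoff $\psi$ has small enough support and $\psi(0)=1$.
\end{lemma}

\begin{proof}
Write $\zeta=(\zeta_x,\zeta_y)$ and $\alpha=1-i\zeta_x$. The phase is $\hat t\hat v\cdot\zeta=\zeta_x(r_+^2-r_-^2)/2+(r_+-r_-)\,\zeta_y\cdot\omega$, and $d\hat\lambda\,d\hat t=dr_-\,dr_+$. So the integrals in $r_\pm$ separate, and the symbol is $\psi^2a^{(1)}+a^{(2)}$, where
\[
a^{(1)}=\int_\cC\cG[w_\vartheta]\,\overline{\cG[1]}\,d\omega,\qquad
a^{(2)}=\int_\cC|\cG[w_\vartheta]|^2\,d\omega\ge0,
\]
and
\[
\cG[k]=\int_\R k(r)\,e^{-\alpha r^2/2+ir\zeta_y\cdot\omega}\,dr,\qquad
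|\cG[1]|^2=\frac{2\pi}{|\alpha|}\,e^{-(\zeta_y\cdot\omega)^2/|\alpha|^2}.
\]

\emph{Case I.} Here $a^{(1)}=\int w_0|\cG[1]|^2\,d\omega>0$. Let $\zeta=re$ with $r\to\infty$. If $e_x\ne0$, the exponent stays bounded and $a^{(1)}\ge c/r$. If $e_x=0$, then $\alpha=1$, and the exponent is bounded on an arc of length $1/r$ about a zero of $e_y\cdot\omega$. By \eqref{simple}, this arc contributes at least $c/r^3$. So $a^{(1)}$ satisfies \eqref{P}, and hence so does $a^{(1)}+a^{(2)}$.

\emph{Case II.} When $\vartheta_x=0$, the weight $w_\vartheta=b_0(\vartheta_y\cdot\omega)^2$ is independent of $r$ and satisfies \eqref{simple}. So $a^{(1)}$ satisfies \eqref{P} as in Case I. By Proposition \ref{garding}(a), it does so for $\vartheta_x$ in an interval about $0$. Take $\psi$ supported in that interval. Then $\psi^2\re a^{(1)}\ge0$ for all $\vartheta\in\Sph$, and it remains to prove \eqref{P} for $a^{(2)}$ when $\vartheta_x\ne0$.

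The Gaussian moments $\cG[r]/\cG[1]=i\zeta_y\cdot\omega/\alpha$ and $\cG[r^2]/\cG[1]=(i\zeta_y\cdot\omega/\alpha)^2+1/\alpha$ give
\[
a^{(2)}=\frac{2\pi}{|\alpha|^5}\int_\cC b_0^2\,\big|(k\cdot\omega)^2+\vartheta_x^2\alpha\big|^2e^{-(\zeta_y\cdot\omega)^2/|\alpha|^2}\,d\omega,
\qquad k=i\vartheta_x\zeta_y+\alpha\vartheta_y.
\]
If this vanished, $k\cdot\omega$ would be a nonzero constant on the connected curve $\cC$. That is impossible, since $\cC$ surrounds the origin. So $a^{(2)}>0$.

The amplitude of $a^{(2)}$ equals $e^{-\hat\lambda^2}b_0^2(\vartheta\cdot\hat v)^4$ at $\hat t=0$. By \eqref{principal}, the leading term of $a^{(2)}$ is positive except in the directions $\pm\vartheta$. For $\zeta=\pm r\vartheta$ we have $k=\vartheta_y$ and $|\alpha|\sim r|\vartheta_x|$, so
\[
r^3a^{(2)}(\pm r\vartheta)\longrightarrow2\pi|\vartheta_x|\int_\cC b_0^2\,e^{-(\vartheta_y\cdot\omega)^2/\vartheta_x^2}\,d\omega>0.\qedhere
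\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{carleman}]
Let $\epsilon\le\delta^2$. In the variables $X=\delta x/\epsilon^2$, $Y=\delta y/\epsilon$, the operator \eqref{N2} has the form in Proposition \ref{garding}(b). We must extend $\kappa$ to $\R^3$ and bound its derivatives.

Take $\iota\in C_c^\infty(\R)$ with $\iota(r)=r$ on $[-1,1]$. In $\kappa$, replace $z$ by the point $z^\flat$ with coordinates $\delta\,\iota(z_j/\delta)$; in Case I let $\vartheta\in\Sph$ be constant. This changes nothing on $Q$, so it does not change $\langle Ng,g\rangle$. Now $\kappa$ stays within $O(\delta)$ of $K_0$.

The derivatives of positive order in $(X,Y)$ are $O(\epsilon^2/\delta)$ for $x^\flat$ and $O(\epsilon/\delta)$ for $y^\flat$. In Case II we have $\partial_y\mu(z^\flat)=O(\delta)$, so by the chain rule those of $\mu(z^\flat)$ are
\[
O\big(\delta\cdot\epsilon/\delta+\epsilon^2/\delta^2\big)=O(\epsilon).
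\]
Since $\vartheta=(1,\mu/\epsilon)/\langle\mu/\epsilon\rangle$, all derivatives of $\kappa$ are bounded independently of $\epsilon$ and $\delta$.

Fix $\delta$ small. Lemma \ref{model} and Proposition \ref{garding} give, in the original variables,
\[
\re\langle Ng,g\rangle\ge c\,\|\langle(\epsilon^2D_x,\epsilon D_y)\rangle^{-3/2}g\|_{L^2}^2\ge c\|g\|_{H^{-3/2}}^2.
\]
This is \eqref{goal}.
\end{proof}

\section{The Recovery Problem}\label{recovery}

\subsection{Linearization}
Suppose that $d=\tilde d$ for boundary points near $p$, and let $f$ and $w$ be as in Lemma \ref{weight}. The first lemma uses the sign argument of \cite{LSU,SUV}.

\begin{lemma}\label{flat}
The function $f$ vanishes to infinite order on $\partial\Omega$ near $p$.
\end{lemma}

\begin{proof}
Otherwise take the least $j\ge0$ for which the $j$th normal derivative of $f$ is not identically zero on the given piece of boundary. Near a point where it is nonzero, $f$ is $\rho^j$ times a nonvanishing function. After exchanging the media if necessary, $f>0$ in $\Omega$ near that point.

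By \eqref{legendre}, $\tilde L\le L$ there. Since the maximizer in \eqref{legendre} is unique, the inequality is strict at the velocities where $w>0$. These form a dense open set, so some short chord near the point has such a velocity at an interior point. That chord is strictly shorter for $\tilde L$ than for $L$, which contradicts $d=\tilde d$.
\end{proof}

We may therefore extend $f$ by zero across $\partial\Omega$ as a smooth function near $p$.

\begin{lemma}\label{quadratic}
Every unit speed chord $\gamma$ of $G$ near $p$ satisfies
\[
\Big|\int f(\gamma)\,w(\gamma,\dot\gamma)\,ds\Big|\le Cm_\gamma^2,\qquad m_\gamma=\sup_\gamma\,(|f|+|\nabla f|).
\]
\end{lemma}

\begin{proof}
Let $\Xi=(\gamma,\xi)$ be the Hamilton trajectory over $\gamma$, and let $\tilde\Xi$ be the one over the unit speed chord of $\tilde G$ with the same ends. They have the same duration $\tau$.

They also have the same initial covector, as in \cite{Michel}. Indeed, differentiating $d=\tilde d$ along the boundary shows that the tangential parts agree. Both covectors lie on $\{G=1\}$, since $f=0$ on $\partial\Omega$. A line in the conormal direction meets this strictly convex surface at most twice, and at most one of these points has inward velocity.

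Along $\Xi$, the Hamilton fields of $G/2$ and $\tilde G/2$ differ by $O(m_\gamma)$. By Gronwall's inequality, $\Xi-\tilde\Xi=O(m_\gamma)$ in $C^1$. The action
\[
\mathcal A=\int_0^\tau\big(2\xi\cdot\dot\gamma-\tilde G(\gamma,\xi)\big)\,ds
\]
is stationary at $\tilde\Xi$ among paths whose projections have the given ends. Hence $\mathcal A(\Xi)-\mathcal A(\tilde\Xi)=O(m_\gamma^2)$. By homogeneity $\xi\cdot\dot\gamma=1$ on both trajectories, so $\mathcal A(\tilde\Xi)=\tau$ and $\mathcal A(\Xi)=\tau-\int fw\,ds$.
\end{proof}

\subsection{Local recovery}

\begin{proof}[Proof of Theorem \ref{local}]
Suppose that $p$ belongs to $F=\supp f$. Take $V$ so small that Lemmas \ref{flat} and \ref{quadratic} hold in $V$ and $-\rho$ is strictly convex there. Then a ray segment in $V$ with both ends outside $\overline\Omega$ contains at most one chord. Let $q$ and $\varphi$ be given by Lemma \ref{touch}, and use the coordinates of Section \ref{ops}, with $q=0$ and $x=\varphi$.

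Let $u\in C_c^\infty(Q)$ be $f$ times a cutoff equal to $1$ near $0$, with support so small that $x<0$ on $\supp u\setminus\{0\}$. Put $m=c(|u|+|\nabla u|)$, with $c>0$ chosen so that $m\le1$. For $\beta>0$ set
\[
M_\beta=\sup e^{x/h}m^\beta=e^{-\ell(\beta h)/h},\qquad \ell(h)=\inf_{m>0}\,(-x-h\log m).
\]
The function $\ell$ is nonnegative and nondecreasing. Since $0\in\supp u$, it tends to $0$ with $h$.

\smallskip
\emph{Step 1: the Carleman estimate.} We claim that, for small $h$, $z\in\supp u$ and $|\lambda|\le s_0$,
\begin{equation}\label{data}
e^{(x-\lambda^2)/h}|Iu(z,v)|\le CM_2.
\end{equation}
First let $(z,\lambda)$ be close to $(0,0)$. By Lemma \ref{touch}(b) and compactness, $\gamma_{z,v}$ has a segment in $V$ with both ends outside $\overline\Omega$ which meets $F$ only at times close to $0$. By \eqref{Phi}, only such times contribute to $Iu$ as well, and at those times $u=f$ near $\gamma(s)$. So $Iu$ is the integral of $fw$ over the segment, and Lemma \ref{quadratic} gives
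\[
|Iu(z,v)|\le C\sup_{|s|\le s_0}m(\gamma(s))^2.
\]
As $x-\lambda^2\le x(\gamma(s))$ by \eqref{Phi}, we obtain \eqref{data}. For all other $(z,\lambda)$ we have $x-\lambda^2\le-c_1<0$. Then \eqref{data} holds because $Iu$ is bounded and $\ell(2h)\le c_1$ for small $h$.

With $g=e^{x/h}u$, Theorem \ref{carleman} now gives
\begin{equation}\label{upper}
\|g\|_{H^{-2}}^2\le Ch^{-3}M_1M_2.
\end{equation}

\smallskip
\emph{Step 2: interpolation.} Fix $\beta=2^{1/3}$, and fix $\chi_0\in C_c^\infty(\R^3)$ equal to $1$ near $0$. For a point $z_0=(x_0,y_0)$ let $u_0(z)=\chi_0((z-z_0)/h)\,u(z)$. Then $\|u_0\|_{H^j}\le C_jh^{-j}$ for all integers $j\ge0$. Also $u_0$ is $g$ times a function whose $C^2$ norm is $O(h^{-2}e^{-x_0/h})$, so
\[
\|u_0\|_{H^{-2}}\le Ch^{-2}e^{-x_0/h}\|g\|_{H^{-2}}.
\]
For $j$ large, Sobolev embedding and interpolation give
\[
m(z_0)\le C\|u_0\|_{H^3}\le C\|u_0\|_{H^{-2}}^{1/\beta}\|u_0\|_{H^j}^{1-1/\beta}.
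\]
Hence $M_\beta\le h^{-C}\|g\|_{H^{-2}}$ for small $h$. With \eqref{upper}, we get $M_\beta^2\le h^{-C}M_1M_2$.

\smallskip
\emph{Step 3: contradiction.} Since $\beta^3=2$, the last inequality says that for all small $h$
\[
\ell(\beta^3h)-2\ell(\beta h)+\ell(h)\le Ch\log(1/h).
\]
Replace $h$ by $\beta^{-j}h$ and sum over $j\ge0$. The left side telescopes and $\ell(0+)=0$, so
\[
\ell(\beta^3h)+\ell(\beta^2h)-\ell(\beta h)\le Ch\log(1/h).
\]
By monotonicity $\ell(2h)\le Ch\log(1/h)$, that is, $M_2\ge h^C$. But $u$ is smooth and supported in $\{x\le0\}$, so $m\le C_j|x|^j$ and $M_2=O(h^{2j})$ for every $j$. This contradiction shows that $p\notin\supp f$.
\end{proof}

\subsection{Global recovery}
We finish by layer stripping, as in \cite{UV,SUV}.

\begin{proof}[Proof of Theorem \ref{global}]
In either medium, two boundary points are joined by a shortest path in the compact set $\overline\Omega$, and this path is a ray because $\partial\Omega$ is strictly convex. By uniqueness, every ray between boundary points is a shortest path.

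Suppose that $F=\supp f$ is nonempty, and let $\rho$ attain its minimum $t_0$ on $F$ at $p$. Then $t_0>0$ by Theorem \ref{local}, and $t_0<T$ because $F$ has interior points. Also $d\rho(p)\ne0$. Otherwise strict convexity would make $p$ a strict local maximum of $\rho$, hence an isolated point of $F$. The two media agree on $\{\rho<t_0\}$, so $\Omega_0=\{\rho>t_0\}$ is strictly convex at $p$ for both.

Take a chord of $\Omega_0$ for $G$, with ends $z,z'$ near $p$, and prolong it in both directions. By compactness, unit speed rays in $\{\rho\le t_0\}$ satisfy $\ddot\rho<0$ whenever $|\dot\rho|$ is small. So $\rho$ decreases along each prolongation at a rate bounded away from zero, and both reach $\partial\Omega$. Their combined length $l$ is the same in both media.

The common travel time between the two new ends is $l+d(z,z')$. Replacing the middle piece by the chord of $\tilde G$ gives a path of $\tilde L$-length $l+\tilde d(z,z')$. Hence $d(z,z')\le\tilde d(z,z')$, and by symmetry equality holds. The proof of Theorem \ref{local}, applied to $\Omega_0$, gives $p\notin F$, a contradiction.
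\end{proof}

\begin{remark}
Uniqueness of long rays can be dropped if the data are the lens relations, including travel times. The ray of $\tilde G$ with the same entry data as the prolonged chord then has the same two outer pieces and the same duration. Its middle piece shows that $\tilde d(z,z')\le d(z,z')$, and we conclude as before.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BCS} D. Bao, S.-S. Chern and Z. Shen, \emph{An Introduction to Riemann--Finsler Geometry}, Graduate Texts in Mathematics 200, Springer, 2000.

\bibitem{HUV} M. V. de Hoop, G. Uhlmann and A. Vasy, Recovery of material parameters in transversely isotropic media, \emph{Arch. Ration. Mech. Anal.} 235 (2020), 141--165.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Graduate Studies in Mathematics 200, AMS, 2019.

\bibitem{Eskin} G. Eskin, Inverse scattering problem in anisotropic media, \emph{Comm. Math. Phys.} 199 (1998), 471--491.

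\bibitem{FP} C. Fefferman and D. H. Phong, On positivity of pseudo-differential operators, \emph{Proc. Nat. Acad. Sci. U.S.A.} 75 (1978), 4673--4674.

\bibitem{FSU} B. Frigyik, P. Stefanov and G. Uhlmann, The X-ray transform for a generic family of curves and weights, \emph{J. Geom. Anal.} 18 (2008), 89--108.

\bibitem{LSU} M. Lassas, V. Sharafutdinov and G. Uhlmann, Semiglobal boundary rigidity for Riemannian metrics, \emph{Math. Ann.} 325 (2003), 767--793.

\bibitem{Michel} R. Michel, Sur la rigidit\'e impos\'ee par la longueur des g\'eod\'esiques, \emph{Invent. Math.} 65 (1981), 71--83.

\bibitem{SU} P. Stefanov and G. Uhlmann, Boundary rigidity and stability for generic simple metrics, \emph{J. Amer. Math. Soc.} 18 (2005), 975--1003.

\bibitem{SUV} P. Stefanov, G. Uhlmann and A. Vasy, Boundary rigidity with partial data, \emph{J. Amer. Math. Soc.} 29 (2016), 299--332.

\bibitem{UV} G. Uhlmann and A. Vasy, The inverse problem for the local geodesic ray transform, with an appendix by H. Zhou, \emph{Invent. Math.} 205 (2016), 83--120.

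\bibitem{Vasy} A. Vasy, A semiclassical approach to geometric X-ray transforms in the presence of convexity, arXiv:2012.14307.

\bibitem{Zou} Y. Zou, Microlocal methods for the elastic travel time tomography problem for transversely isotropic media, arXiv:2112.14455.

\bibitem{ZouGlobal} Y. Zou, Partial global recovery in the elastic travel time tomography problem for transversely isotropic media, \emph{Ann. Inst. Fourier} 74 (2024), 2077--2139.

\bibitem{Zworski} M. Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, AMS, 2012.

\end{thebibliography}

\end{document}
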